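\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lax}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\too}{\longrightarrow}
\newcommand{\mtoo}{\longmapsto}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sll}{\mathbin{/\mkern-5mu/}}
\newcommand{\sint}{_{\mathrm{int}}}
\newcommand{\red}{_{\mathrm{red}}}

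\title{Lax--Kirchhoff moduli spaces via holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maiza and Mayrand attached a moduli space $\M(\Gamma)$ of solutions of the Lax equation to a quiver $\Gamma$ and a compact connected Lie group $G$. For $\Gamma$ connected with non-empty boundary, they proved that it is a Hamiltonian $G^{\partial\Gamma}$-manifold isomorphic to $T^*G^E\sll G^{\Gamma\sint}$. We give a short, self-contained proof of this theorem. Before any quotient is taken, holonomy is a submersion from the space of Lax solutions onto $T^*G^E$ which matches the tautological $1$-forms. Both facts are read off from the variation of constants formula, and they leave only a finite-dimensional reduction by a compact group. The proof needs no slices, properness argument, Fredholm theory, spanning trees or infinite-dimensional reduction theorem.
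\end{abstract}

\maketitle

\section{Introduction}

Fix a compact connected Lie group $G$ and an invariant inner product on its Lie algebra $\g$. A pair of functions $A_0,A_1:[0,1]\to\g$ solves the \emph{Lax equation} \cite{Lax} when
\[
\dot A_1+[A_0,A_1]=0.
\]
In gauge theory this is the Gauss law for a connection $A_0$ with electric field $A_1$. Its solutions, taken modulo gauge transformations that are trivial at both ends, are well known to form the cotangent bundle $T^*G$ \cite{Bielawski,DKR,Hall,Landsman}.

Maiza and Mayrand \cite{MM} extended this picture to a quiver $\Gamma=(V,E,s,t)$, whose vertices split into the set $\partial\Gamma$ of those of degree one and the set $\Gamma\sint$ of all others. They place a solution on each edge and ask that $A_1$ obey Kirchhoff's law on $\Gamma\sint$. The resulting subset $\A(\Gamma)$ of the space $\B(\Gamma)$ of all $C^1$ fields is preserved by the group $\G_0(\Gamma)$ of gauge transformations that are continuous across vertices and trivial on $\partial\Gamma$. The quotient
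\[
\pi:\A(\Gamma)\too\M(\Gamma)\coloneqq\A(\Gamma)/\G_0(\Gamma)
\]
retains an action of $G^{\partial\Gamma}$ (the definitions are recalled in \S\ref{sec:setup}). Our purpose is to give a simpler proof of their main theorem \cite[Theorem 1.1]{MM}. We state it together with the characterizations of the smooth and symplectic structures from \cite[\S\S3--4]{MM}.

\begin{Thm}[Maiza--Mayrand]\label{thm:main}
Suppose that $\Gamma$ is connected and $\partial\Gamma\neq\emptyset$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\A(\Gamma)$ is a Banach submanifold of $\B(\Gamma)$, and exactly one smooth structure on $\M(\Gamma)$ makes $\pi$ a submersion. Its dimension is $2(|E|-|\Gamma\sint|)\dim G$.
\item The restriction to $\A(\Gamma)$ of the $2$-form
\[
\omega(X,Y)=\sum_{e\in E}\int_0^1\bigl(\langle X_0^e,Y_1^e\rangle-\langle X_1^e,Y_0^e\rangle\bigr)
\]
is the pullback by $\pi$ of a unique symplectic form on $\M(\Gamma)$.
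\item The $G^{\partial\Gamma}$-action on $\M(\Gamma)$ is Hamiltonian, with moment map $[A]\mapsto(\sgn(v)A_1(v))_{v\in\partial\Gamma}$.
\item Holonomy induces an isomorphism of Hamiltonian $G^{\partial\Gamma}$-spaces
\[
\M(\Gamma)\cong T^*G^E\sll G^{\Gamma\sint},
\]
where $b\in G^V$ acts on the copy of $T^*G$ indexed by $e$ through $(b_{t(e)},b_{s(e)})\in G\times G$.
\end{enumerate}
\end{Thm}

The gluing law, the homotopy invariance and the TQFT of \cite[\S\S6--7]{MM} are deduced there from (d) by finite-dimensional arguments, so the proof below can serve as their foundation too.

The original proof builds the symplectic manifold $\M(\Gamma)$ first and identifies it afterwards. It solves linear Kirchhoff problems along a spanning tree, proves properness edge by edge, and inverts a Laplace-type operator on $\Gamma$ by the Fredholm alternative. It then constructs slices in the manner of Kronheimer \cite{Kronheimer} and computes a symplectic orthogonal, in order to apply Marsden--Weinstein reduction in Banach spaces. The sequel \cite{Maiza} follows the same plan for Nahm's equations.

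We avoid all of these steps by studying holonomy \emph{before} passing to the quotient. One formula, \eqref{eq:var}, shows both that holonomy is a submersion from the space of Lax solutions onto $T^*G^E$ and that it matches the tautological $1$-forms. The Kirchhoff law is the pullback of the moment map equation for $G^{\Gamma\sint}$. We thus get a submersion $\A(\Gamma)\to T^*G^E\sll G^{\Gamma\sint}$ whose fibres are the gauge orbits, and the four assertions follow. Apart from linear differential equations and basic calculus in Banach spaces \cite{Lang}, we quote only symplectic reduction by a compact group in finite dimensions, which is already needed to state (d). No result of \cite{MM} is assumed, and neither is the case of a single edge.

The individual ingredients are not new. The holonomy map, and the bijection it induces on the quotient, appear in \cite[\S5]{MM}; for one edge see \cite{Bielawski,DKR}. That holonomy fibres the space of connections on an interval over $G$ is classical \cite{CGM}, as is the formula for its derivative (see e.g.\ \cite[\S5]{CCR}). Comparing tautological $1$-forms is the usual method in cotangent bundle reduction \cite[\S4.3]{AM}, and the view of the one-edge moduli space as the cotangent bundle of the space of connections modulo gauge is explained in \cite[\S2]{Hall}, following \cite[\S IV.3.6]{Landsman}. The reduction of $T^*G^E$ at vertices is the phase space of lattice gauge theory \cite{Frolov}. What we add is the observation that these ingredients, used in the order above, replace the whole analytic construction.

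\subsection*{Organization}
Section \ref{sec:setup} recalls the two spaces to be compared, and Section \ref{sec:hol} studies the holonomy map. Part (a) of Theorem \ref{thm:main} is proved in Section \ref{sec:smooth} and parts (b)--(d) in Section \ref{sec:symp}. Section \ref{sec:slices}, which is not part of the proof, recovers properness and slices as by-products.

\section{The Lax--Kirchhoff moduli space}\label{sec:setup}

Here we fix notation for the two sides of the isomorphism in Theorem \ref{thm:main}. A \defn{quiver} $\Gamma$ consists of finite sets $V$ and $E$ and maps $s,t:E\to V$, with no isolated vertex; loops and multiple edges are allowed. We always take $\Gamma$ connected and $\partial\Gamma\neq\emptyset$. It is convenient to treat all edges at once, so we put
\[
H\coloneqq G^E,\qquad \h\coloneqq\g^E,\qquad K\coloneqq G^{\Gamma\sint},\qquad G^V=K\times G^{\partial\Gamma}.
\]
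Powers of $\g$ carry the sum inner product, which identifies them with their duals. Being compact, $H$ embeds in some $\mathrm O(n)$, and we regard $H$ and $\h$ as subsets of the algebra $W$ of real $n\times n$ matrices. For $b$ in $G^V$ or $\g^V$, write $b_s\coloneqq(b_{s(e)})_{e\in E}$ and $b_t\coloneqq(b_{t(e)})_{e\in E}$.

\subsection{Fields and gauge transformations}

Let $\B(\Gamma)\coloneqq C^1([0,1],\h\times\h)$, and let $\Lax(\Gamma)$ be the set of $A=(A_0,A_1)\in\B(\Gamma)$ with $\dot A_1+[A_0,A_1]=0$. The net flow of $A$ into a vertex $v$ is
\[
\kappa_v(A)\coloneqq\sum_{t(e)=v}A_1^e(1)-\sum_{s(e)=v}A_1^e(0).
\]
For $v\in\partial\Gamma$ there is a single term, so that $\kappa_v(A)=\sgn(v)A_1(v)$. Here $A_1(v)$ is the value of $A_1$ at that end of its edge, and $\sgn(v)$ is $+1$ for a target and $-1$ for a source.

The group $C^2([0,1],H)$ acts on $\B(\Gamma)$, preserving $\Lax(\Gamma)$, by
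\[
k\cdot A=(kA_0k^{-1}-\dot kk^{-1},\;kA_1k^{-1}).
\]
Let $\G(\Gamma)$ be the subgroup of those $k$ with $k(0)=b_s$ and $k(1)=b_t$ for some $b\in G^V$. This $b$ is unique, and we denote it by $\rho(k)$. The homomorphism $\rho:\G(\Gamma)\to G^V$ is onto, because any two points of $H$ are joined by a smooth path. Set $\G_0(\Gamma)\coloneqq\rho^{-1}(K)$, so that $\G(\Gamma)/\G_0(\Gamma)\cong G^{\partial\Gamma}$.

\begin{Def}[{\cite[\S2]{MM}}]
The \defn{Lax--Kirchhoff space} and its \defn{moduli space} are
\[
\A(\Gamma)\coloneqq\{A\in\Lax(\Gamma):\kappa_v(A)=0\text{ for all }v\in\Gamma\sint\},\qquad \M(\Gamma)\coloneqq\A(\Gamma)/\G_0(\Gamma).
\]
\end{Def}

Since $\kappa_v(k\cdot A)=\Ad_{\rho(k)_v}\kappa_v(A)$, the group $\G(\Gamma)$ preserves $\A(\Gamma)$, and so $G^{\partial\Gamma}$ acts on $\M(\Gamma)$. Evaluating on constant vector fields, we also see that the form $\omega$ of Theorem \ref{thm:main} is exact on $\B(\Gamma)$:
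\[
\omega=d\theta,\qquad \theta_A(X)\coloneqq-\int_0^1\langle A_1,X_0\rangle.
\]

\subsection{The reduction $T^*G^E\sll G^{\Gamma\sint}$}

Moment maps are equivariant and satisfy $d\langle\mu,u\rangle=-\iota_{u^\#}\Omega$, where $\Omega$ is the symplectic form and $u^\#$ is the vector field generated by $u$ (see Remark \ref{rem:sign} for the other sign convention). We use the following textbook result.

\begin{Thm}[Finite-dimensional reduction {\cite{MW}, \cite[\S\S23, 24.3]{Cannas}}]\label{thm:MW}
Let a product $K\times K'$ of compact Lie groups act on a finite-dimensional symplectic manifold $(N,\Omega)$ with moment map $(\nu,\nu')$. Assume that $K$ acts freely and $Z\coloneqq\nu^{-1}(0)\neq\emptyset$. Then $Z$ is a submanifold, and $q:Z\to N\sll K\coloneqq Z/K$ is a principal $K$-bundle over a manifold of dimension $\dim N-2\dim K$. There is a symplectic form $\Omega\red$ on $N\sll K$ with $q^*\Omega\red=\Omega|_Z$, and $\nu'|_Z$ descends to a moment map for the induced $K'$-action.
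\end{Thm}

Take $N=T^*H=H\times\h$, trivialized by left translations, with tautological form $\lambda=\langle x,a^{-1}da\rangle$ at $(a,x)$ and $\Omega=d\lambda$. The action of $G^V$ is
\[
b\cdot(a,x)=(b_t\,a\,b_s^{-1},\;\Ad_{b_s}x).
\]
It preserves $\lambda$, so by Cartan's formula it has the moment map $\mu$ given by $\langle\mu,u\rangle=\lambda(u^\#)=\langle\Ad_ax,u_t\rangle-\langle x,u_s\rangle$. In components,
\begin{equation}\label{eq:mu}
\mu_v(a,x)=\sum_{t(e)=v}\Ad_{a_e}x_e-\sum_{s(e)=v}x_e\qquad(v\in V).
\end{equation}

The subgroup $K$ acts freely. Indeed, if $b\in K$ fixes $(a,x)$, then $b_{t(e)}=a_eb_{s(e)}a_e^{-1}$ for every $e$, so $b$ equals $1$ at both ends of an edge or at neither. As $b=1$ on $\partial\Gamma\neq\emptyset$ and $\Gamma$ is connected, $b=1$. Moreover, the set
\[
Z=\{(a,x):\mu_v(a,x)=0\text{ for all }v\in\Gamma\sint\}
\]
contains the zero section. By Theorem \ref{thm:MW}, $T^*H\sll K=Z/K$ is a Hamiltonian $G^{\partial\Gamma}$-manifold of dimension $2(|E|-|\Gamma\sint|)\dim G$, with moment map induced by $(\mu_v)_{v\in\partial\Gamma}$.

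\section{The holonomy map}\label{sec:hol}

This section contains all the analysis that we need. It concerns a single interval with structure group $H$, and the maps $s,t$ play no role in it. For $\alpha\in C^1([0,1],\h)$, let $g_\alpha\in C^2([0,1],H)$ be the solution of
\[
\dot g+\alpha g=0,\qquad g(0)=1.
\]
It takes values in $H$ because it is an integral curve of a time-dependent right-invariant vector field on $H$. The \defn{holonomy map} is
\[
\Phi:\Lax(\Gamma)\too T^*H,\qquad A\mtoo\bigl(g_{A_0}(1),A_1(0)\bigr).
\]

\begin{Thm}[Holonomy]\label{thm:hol}
The set $\Lax(\Gamma)$ is a Banach submanifold of $\B(\Gamma)$, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Phi$ is a surjective submersion.
\item $\Phi^*\lambda=\theta|_{\Lax(\Gamma)}$.
\item If $\Phi(A)=(a,x)$, then $A_1(1)=\Ad_ax$, and $\Phi(k\cdot A)=(k(1)\,a\,k(0)^{-1},\Ad_{k(0)}x)$ for all $k\in C^2([0,1],H)$.
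\item If $\Phi(A)=\Phi(A')$, then $A'=k\cdot A$ for some $k\in C^2([0,1],H)$ with $k(0)=k(1)=1$.
\end{enumerate}
\end{Thm}

The proof rests on variation of constants, in the following form.

\begin{Lem}\label{lem:var}
The map $\alpha\mapsto g_\alpha$ is smooth from $C^1([0,1],\h)$ to $C^2([0,1],W)$. The derivative $\delta a$ of $a=g_\alpha(1)$ in the direction $\xi\in C^1([0,1],\h)$ is given by
\begin{equation}\label{eq:var}
a^{-1}\delta a=-\int_0^1\Ad_{g_\alpha}^{-1}\xi.
\end{equation}
\end{Lem}

\begin{proof}
The bounded operator
\[
T_\alpha:C^2([0,1],W)\too C^1([0,1],W)\times W,\qquad y\mtoo(\dot y+\alpha y,\;y(0)),
\]
is bijective by existence and uniqueness for linear differential equations, hence invertible. It is a continuous affine function of $\alpha$, and inversion of operators is smooth, so $g=g_\alpha=T_\alpha^{-1}(0,1)$ is smooth in $\alpha$. Its derivative $z$ in the direction $\xi$ satisfies $\dot z+\alpha z=-\xi g$ and $z(0)=0$. Since $g^{-1}$ has time derivative $g^{-1}\alpha$, the time derivative of $g^{-1}z$ is $-g^{-1}\xi g$. Integrating over $[0,1]$ gives \eqref{eq:var}.
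\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hol}]
The map $(\alpha,y)\mapsto(\alpha,\Ad_{g_\alpha}y)$ is a diffeomorphism of $\B(\Gamma)$. Indeed, it and its inverse $(\alpha,y)\mapsto(\alpha,\Ad_{g_\alpha}^{-1}y)$ are smooth by Lemma \ref{lem:var}, because $g_\alpha^{-1}$ is the transpose of $g_\alpha$ and multiplication of $C^1$ functions is bounded and bilinear. For $A=(\alpha,\Ad_{g_\alpha}y)$ we have
\[
\dot A_1+[A_0,A_1]=\Ad_{g_\alpha}\dot y.
\]
So $\Lax(\Gamma)$ is the image of the closed, complemented subspace of pairs $(\alpha,x)$ with $x\in\h$ constant. It is therefore a submanifold, with global coordinates $(\alpha,x)$ in which
\begin{equation}\label{eq:chart}
A=(\alpha,\Ad_{g_\alpha}x)=g_\alpha\cdot(0,x),\qquad \Phi(A)=(g_\alpha(1),x).
\end{equation}
In particular $\Phi$ is smooth. Note that every $g\in C^2([0,1],H)$ with $g(0)=1$ is some $g_\alpha$, namely for $\alpha=-\dot gg^{-1}$. Below we write $g=g_\alpha$ and $a=g(1)$.

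(i) As $H$ is connected, $g(1)$ can be any element of $H$, so $\Phi$ is onto. Given $u\in\h$, the direction $\xi=-\Ad_gu$ yields $a^{-1}\delta a=u$ by \eqref{eq:var}. Since $x$ is a free coordinate, $d\Phi$ is onto. Its kernel has finite codimension and is thus complemented.

(ii) If $X$ is tangent to $\Lax(\Gamma)$ at $A$, then \eqref{eq:var} with $\xi=X_0$ gives
\[
(\Phi^*\lambda)(X)=\langle x,a^{-1}\delta a\rangle=-\int_0^1\langle\Ad_gx,X_0\rangle=-\int_0^1\langle A_1,X_0\rangle=\theta(X).
\]

(iii) The first claim is contained in \eqref{eq:chart}. For the second, write
\begin{equation}\label{eq:equiv}
k\cdot A=\bigl(k\,g\,k(0)^{-1}\bigr)\cdot\bigl(0,\Ad_{k(0)}x\bigr).
\end{equation}
The path $k\,g\,k(0)^{-1}$ starts at $1$, so \eqref{eq:chart} applies to it.

(iv) We have $A=g\cdot(0,x)$ and $A'=g'\cdot(0,x)$, where $g(0)=g'(0)$ and $g(1)=g'(1)$. Take $k=g'g^{-1}$.
\end{proof}

\section{The smooth structure}\label{sec:smooth}

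We now bring in the vertices. By Theorem \ref{thm:hol}(iii) and \eqref{eq:mu},
\begin{equation}\label{eq:dict}
\mu_v(\Phi(A))=\kappa_v(A)\qquad\text{and}\qquad\Phi(k\cdot A)=\rho(k)\cdot\Phi(A)
\end{equation}
for all $A\in\Lax(\Gamma)$, $v\in V$ and $k\in\G(\Gamma)$. The first identity shows that $\A(\Gamma)=\Phi^{-1}(Z)$.

\begin{Prop}\label{prop:fibres}
The set $\A(\Gamma)$ is a Banach submanifold of $\B(\Gamma)$, and
\[
p\coloneqq q\circ\Phi:\A(\Gamma)\too T^*H\sll K
\]
is a surjective submersion whose fibres are the $\G_0(\Gamma)$-orbits.
\end{Prop}

\begin{proof}
Being the preimage of the submanifold $Z$ under the surjective submersion $\Phi$, the set $\A(\Gamma)$ is a submanifold, and $\Phi:\A(\Gamma)\to Z$ is again a surjective submersion. Hence so is $p$.

By \eqref{eq:dict}, $p$ is constant on $\G_0(\Gamma)$-orbits. Conversely, suppose that $\Phi(A')=b\cdot\Phi(A)$ with $b\in K$. Choose $k\in\G_0(\Gamma)$ with $\rho(k)=b$. Then $\Phi(A')=\Phi(k\cdot A)$, so Theorem \ref{thm:hol}(iv) gives $A'=k'k\cdot A$ with $k'(0)=k'(1)=1$. Such a $k'$ lies in $\G_0(\Gamma)$.
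\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(a)}]
By Proposition \ref{prop:fibres}, $p=\varphi\circ\pi$ for a bijection
\[
\varphi:\M(\Gamma)\too T^*H\sll K.
\]
Give $\M(\Gamma)$ the smooth structure that makes $\varphi$ a diffeomorphism. It has the stated dimension, and $\pi$ is a submersion. In particular $\pi$ is continuous and open, so the topology is the quotient topology. If $\pi$ is a submersion for two smooth structures, then the identity map between them is locally the composite of $\pi$ with a smooth local section of $\pi$. It is therefore smooth in both directions, and the structures agree.
\end{proof}

\section{The symplectic structure}\label{sec:symp}

It remains to see that $\varphi$ matches the $2$-forms, the actions and the moment maps.

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(b)--(d)}]
Applying $d$ to Theorem \ref{thm:hol}(ii) and restricting to $\A(\Gamma)$, we get
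\[
\omega|_{\A(\Gamma)}=\Phi^*(\Omega|_Z)=\Phi^*q^*\Omega\red=\pi^*(\varphi^*\Omega\red).
\]
The form $\varphi^*\Omega\red$ is symplectic, and no other form has the same pullback, since $\pi$ is a surjective submersion. This proves (b) and shows that $\varphi$ is a symplectomorphism.

By the second identity in \eqref{eq:dict}, $\varphi$ is $G^{\partial\Gamma}$-equivariant. By the first, it pulls the moment map of $T^*H\sll K$ back to
\[
[A]\mtoo(\kappa_v(A))_{v\in\partial\Gamma}=(\sgn(v)A_1(v))_{v\in\partial\Gamma}.
\]
This proves (c) and (d).
\end{proof}

\begin{Rem}\label{rem:sign}
Replacing both $\omega$ and $\Omega$ by their negatives gives the theorem in the convention $d\langle\mu,u\rangle=\iota_{u^\#}\Omega$, with the same isomorphism and the same moment map. In \cite[\S\S4--5]{MM}, the form $\omega$ is paired with $-d\lambda$. By Theorem \ref{thm:hol}(ii), one of these two signs has to be reversed for $\varphi$ to be symplectic rather than anti-symplectic. This does not affect the statement of \cite[Theorem 1.1]{MM}.
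\end{Rem}

\section{Slices as a consequence}\label{sec:slices}

The proof of Theorem \ref{thm:main} is complete. We close by showing that the properties of the gauge action from which \cite{MM} starts can be recovered from it. Here $\G_0(\Gamma)$ has its usual Banach Lie group structure, as a submanifold of $C^2([0,1],W)$.

\begin{Prop}
The action of $\G_0(\Gamma)$ on $\A(\Gamma)$ is free and proper, and $\pi$ is a principal bundle. In particular, the images of local sections of $\pi$ are slices.
\end{Prop}

\begin{proof}
Let $\pi(A)=\pi(A')$. Since $q$ is a principal bundle, there is a unique $b\in K$ with $\Phi(A')=b\cdot\Phi(A)$, and it depends smoothly on $(A,A')$. If $k\in\G_0(\Gamma)$ and $k\cdot A=A'$, then $\rho(k)=b$ by \eqref{eq:dict}, so \eqref{eq:equiv} gives
\[
k=g_{A_0'}\,b_s\,g_{A_0}^{-1}.
\]
Thus $k$ is unique and depends smoothly on $(A,A')$. For a local section $\sigma:U\to\A(\Gamma)$, the map $(k,m)\mapsto k\cdot\sigma(m)$ is therefore a diffeomorphism $\G_0(\Gamma)\times U\to\pi^{-1}(U)$. Finally, if $A^{(j)}\to A$ and $k_j\cdot A^{(j)}\to A'$, then $\pi(A)=\pi(A')$ because $\M(\Gamma)$ is Hausdorff, and $k_j$ converges by the same formula.
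\end{proof}

\begin{Rem}
The form $\theta$ is gauge invariant. For $u$ in the Lie algebra of $\G_0(\Gamma)$, with vertex values $u(v)$, we have $u^\#=([u,A_0]-\dot u,[u,A_1])$, and integration by parts gives
\[
\theta(u^\#)=-\int_0^1\langle u,\dot A_1+[A_0,A_1]\rangle+\sum_{v\in\Gamma\sint}\langle u(v),\kappa_v(A)\rangle.
\]
So the Lax and Kirchhoff expressions together form a moment map for $\G_0(\Gamma)$ on $\B(\Gamma)$, with zero set $\A(\Gamma)$. Theorem \ref{thm:main}(b) then says that $\M(\Gamma)$ is the Marsden--Weinstein quotient of $\B(\Gamma)$, as in \cite[Theorem 4.1]{MM}.
\end{Rem}

\end{document}
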